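\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{length}

\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\cEnd{{\mathcal E}nd}
\def\M{{\mathfrak M}}
\def\Mbar{\overline M_{0,0}}
\def\bA{{\mathbf A}}
\def\bC{{\mathbf C}}
\def\bP{{\mathbf P}}
\def\bZ{{\mathbf Z}}
\def\red{{\mathrm{red}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Rational curves as zeros of a vector field]
{Rational curves on K3 surfaces as zeros of a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a primitive ample divisor on a $K3$ surface. We give a short
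proof of the Yau--Zaslow formula in the class $2[H]$. The isolated genus
zero stable maps are identified, with their scheme structure, with the
zeros of local vector fields on a moduli space of stable sheaves. The
Poincar\'e--Hopf theorem then counts them, whether their image cycles are
integral, reducible or nonreduced.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective $K3$ surface and $\beta$ a nonzero
effective curve class. The space $\Mbar(X,\beta)$ of genus zero stable maps
has expected dimension $-1$. The holomorphic two-form of $X$ maps the
obstruction sheaf onto a trivial line bundle, and removing this quotient
gives the reduced virtual class, of dimension $0$ (\cite{BL}, \cite{L},
\cite{MP}). Its degree $n_\beta$ is unchanged by deformations of $X$ along
which $\beta$ stays algebraic. The formula of Yau and Zaslow \cite{YZ}
expresses $n_\beta$ through the coefficients of
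\[
\sum_{d\ge0}G_dq^d=\prod_{k>0}(1-q^k)^{-24}.
\]
For primitive $\beta$ it reads $n_\beta=G_{\beta^2/2+1}$; see Beauville
\cite{B} and Bryan and Leung \cite{BL}. We give a new proof of the next
case.

\begin{thm}\label{main}
Let $H$ be an ample divisor on a $K3$ surface $X$ whose class is
primitive, and put $g=\frac12H^2+1$. Then for $\beta=2[H]$,
\[
n_\beta=G_{4g-3}+\frac18G_g.
\]
\end{thm}

The theorem is due to Gathmann \cite{Ga} for $g=2$, and to Lee and Leung
\cite{LL} and Wu \cite{W} in general. Lee and Leung use symplectic sum
formulas in genus up to two and an identity of quasimodular forms. Klemm,
Maulik, Pandharipande and Scheidegger \cite{KMPS} later treated all
classes, by Noether--Lefschetz theory, a mirror theorem and the
Harvey--Moore identity. Their result also follows from the
Katz--Klemm--Vafa formula, proved by Pandharipande and Thomas \cite{PT}
through the correspondence with stable pairs.

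The proof closest to ours is Wu's. Following a suggestion of Li \cite{L},
he takes $X$ general and compares $n_\beta$ with the Euler number of a
moduli space of sheaves fibred over $|2H|$. Each kind of fibre is treated
separately. Over integral curves he quotes Beauville \cite{B} and the
multiplicity theorem of Fantechi, G\"ottsche and van Straten \cite{FGS},
whose proof uses versal deformations of singularities and was recently
corrected by Zhao \cite{Z}. Over reducible curves he needs the further
statement that distinct rational curves in $|H|$ meet transversely. Double
curves take up most of his paper: they require stratifications of the rank
two sheaves on a nodal curve and of the rank one sheaves on its thickening.

Our proof has two steps. The first, in Section 1, follows \cite{Ga} and
\cite{W}: we separate the double covers, which contribute $\frac18$ for
each rational curve in $|H|$, from a finite scheme of remaining maps. Like
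Wu, we quote Chen's theorem on nodal curves, the Euler number of the moduli
space of sheaves, and the Aspinwall--Morrison formula.

The second step replaces all the fibre calculations by one argument. Given
a divisor $D$, we choose a suitably general $\xi\in H^1(\cO_D)$ (Section 2).
Twisting sheaves by $1+\epsilon\xi$ defines a vector field near the fibre
over $D$. It vanishes at a sheaf exactly when that sheaf lifts to the
affine line bundle defined by $\xi$. In this bundle the branches of $D$ are
pulled apart, and a stable sheaf that lifts must be the structure sheaf of
a genus zero curve (Section 3). So the zero scheme of the vector field is a
scheme of stable maps, and by Poincar\'e--Hopf its length is the Euler
number of the fibre (Section 4). Neither number has to be evaluated. We use
no transversality statement, no stratification of sheaves, and no result
of \cite{B}, \cite{FGS} or \cite{W}.

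Several ideas in this step have precedents. The vector field is an
infinitesimal form of the finite group actions in \cite{B} and \cite{W}.
The affine line bundle is an additive analogue of the cyclic covers in
Toda's Jacobian localization \cite{T}, and lifting a sheaf to it is a
variant of the spectral curve construction \cite{BNR}. Recognizing a stable
sheaf with $\chi=1$ as a structure sheaf by means of a section is a device
used by Katz \cite{K}. The passage from a map $f$ to the sheaf $f_*\cO$ is
well known; see for instance \cite{Z}.

\section{Decomposition of the space of stable maps}

We first state the three results that we quote. A rational curve will mean
an integral curve of geometric genus zero.

\begin{thm}[Chen \cite{C}]\label{chen}
On a general primitively polarized $K3$ surface $(X,H)$ of genus $g\ge2$,
all rational curves in $|H|$ are nodal.
\end{thm}

The moduli space of such pairs is irreducible. By deformation invariance we
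may therefore assume from now on that $\Pic X=\bZ H$ and that the
conclusion of Theorem \ref{chen} holds. The normalization
$\nu:\bP^1\to X$ of a rational curve in $|H|$ is then an immersion, with
normal bundle $\cO(-2)$. All members of $|H|$ are integral, and a member of
$|2H|$ is integral or a sum of two members of $|H|$. As $X$ is not
uniruled, each linear system contains finitely many rational curves.

Throughout, $m$ is $1$ or $2$. Let $\M_m$ be the moduli space of stable
sheaves $\cF$ on $X$ of pure dimension one with $c_1(\cF)=mH$ and
$\chi(\cF)=1$. For these invariants, stability means that $\chi(\cG)\le0$
for every proper subsheaf $\cG\subset\cF$. A universal sheaf exists because
$\chi=1$ \cite[\S4.6]{HL}.

\begin{thm}[\cite{Mu}, \cite{Yo}, \cite{Go}]\label{euler}
The space $\M_m$ is smooth and projective, and is deformation equivalent to
the Hilbert scheme of $d=m^2(g-1)+1$ points on $X$. Its Euler number is
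$e(\M_m)=G_d$.
\end{thm}

\begin{thm}[\cite{AM}, \cite{Ma}]\label{am}
Let $E$ be the rank two bundle on $\Mbar(\bP^1,2)$ whose fibre at
$h:\Sigma\to\bP^1$ is $H^1(\Sigma,h^*\cO(-1))^{\oplus2}$. Then
$\int c_2(E)=\frac18$.
\end{thm}

Consider a point $f:\Sigma\to X$ of $\Mbar(X,m[H])$. At most two components
of $\Sigma$ are not contracted. A contracted component would have at least
three neighbours, so the dual tree would have at least three ends, and ends
are never contracted. Hence $f$ is finite, and it is of one of the
following types.

\begin{enumerate}
\item[1)] $f$ is the normalization of a rational curve in $|mH|$.
\item[2)] $m=2$, and $f$ is obtained by gluing the normalizations
$\nu_1,\nu_2$ of rational curves $C_1,C_2\in|H|$ at points $a_1,a_2$ with
$\nu_1(a_1)=\nu_2(a_2)$. If $C_1=C_2$, we take $\nu_1=\nu_2$ and require
$a_1\ne a_2$.
\item[3)] $m=2$, and $f=\nu\circ h$, where $\nu$ is the normalization of a
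rational curve in $|H|$ and $h\in\Mbar(\bP^1,2)$.
\end{enumerate}

The maps of type 3 form a closed set. The others are finite in number and
have no nontrivial automorphisms. They therefore form an open and closed
finite subscheme $K_m\subset\Mbar(X,m[H])$, which need not be reduced.

\begin{lem}\label{gw}
$n_{2[H]}=\len K_2+\frac18\len K_1$.
\end{lem}

\begin{proof}
Since $K_2$ has the expected dimension, the reduced class restricts to its
fundamental cycle, of degree $\len K_2$. The tangent space of $K_1$ at
$\nu$ is $H^0(\cO(-2))=0$, so $\len K_1$ is the number of rational curves
in $|H|$. We must show that the double covers of each contribute
$\frac18$.

Pull back the sequence $0\to T_{\bP^1}\to\nu^*T_X\to\cO(-2)\to0$ by $h$. As
$H^0(h^*\cO(-2))=0$ and $H^1(h^*T_{\bP^1})=0$, the morphism
$h\mapsto\nu\circ h$ is bijective on tangent spaces. It is also injective
and preserves automorphism groups. So it identifies the smooth proper stack
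$\Mbar(\bP^1,2)$ with a connected component of $\Mbar(X,2[H])$. The
obstruction bundle $V$ there has rank three and fibre $H^1(h^*\cO(-2))$.
The reduced obstruction bundle is the kernel of a surjection $V\to\cO$, so
the contribution is $\int c_2(V)$. The Euler sequence
$0\to\cO(-2)\to\cO(-1)^{\oplus2}\to\cO\to0$ gives an exact sequence
$0\to\cO\to V\to E\to0$, and Theorem \ref{am} applies.
\end{proof}

A flat family of pure one-dimensional sheaves on $X$ is locally the
cokernel of a square matrix. The determinant annihilates the family and
defines a family of divisors, the Fitting support. This gives a morphism
$\Phi:\M_m\to|mH|$. The multiplicity of $\Phi(\cF)$ along an integral curve
is the length of $\cF$ at its generic point.

For $D\in|mH|$ put $\M_D=\Phi^{-1}(D)$. Let $K_D$ be the \emph{open and
closed} subscheme of $K_m$ whose points satisfy $f_*[\Sigma]=D$. The rest
of the paper proves the following.

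\begin{prop}\label{key}
For every $D\in|mH|$, we have $e(\M_D)=\len K_D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, only finitely many fibres of $\Phi$ have nonzero
Euler number. Since $\Phi$ is topologically a fibre bundle over each
stratum of an algebraic stratification of $|mH|$, we get
$e(\M_m)=\sum_De(\M_D)=\len K_m$. Lemma \ref{gw} and Theorem \ref{euler}
now give
\[
n_{2[H]}=e(\M_2)+\tfrac18e(\M_1)=G_{4g-3}+\tfrac18G_g.\qedhere
\]
\end{proof}

The two sides of Proposition \ref{key} are linked by direct image.

\begin{lem}\label{stable}
If $f:\Sigma\to X$ is a point of $K_D$, then $f_*\cO_\Sigma$ is a point of
$\M_D$.
\end{lem}

\begin{proof}
The sheaf $\cF=f_*\cO_\Sigma$ is pure, with Fitting support $D$ and
$\chi(\cF)=1$. In type 1 it has rank one on an integral curve, so it is
stable. In type 2,
\[
\cF=\{(u_1,u_2)\in\nu_{1*}\cO\oplus\nu_{2*}\cO:\ u_1(a_1)=u_2(a_2)\}.
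\]
Suppose that a proper subsheaf $\cG$ has $\chi(\cG)\ge1$. Then $\cF/\cG$ is
not of finite length, so $c_1(\cG)=H$ and $\cG$ has rank one on an integral
curve. Also $\cG$ has a nonzero section, so it contains $(1,1)$. This
forces $C_1=C_2$, and $u_1=u_2$ for all local sections of $\cG$. Thus $\cG$
has finite colength in $\{u\in\nu_{1*}\cO:u(a_1)=u(a_2)\}$. This sheaf has
$\chi=0$ because $a_1\ne a_2$, a contradiction.
\end{proof}

\section{Construction of an affine line bundle}

Fix $D\in|mH|$. Let $B\cong\bC^d$ be an affine chart of $|mH|$ with origin
$D$, and let $\cD\subset X\times B$ be the universal divisor. Represent a
class $\xi\in H^1(\cO_\cD)$ by a cocycle $(\xi_{ij})$ on an affine open
cover $(U_i)$ of $\cD$. Gluing the schemes $U_i\times\bA^1$, with fibre
coordinates $z_i$, by
\[
z_j-z_i=\xi_{ij}
\]
gives an affine line bundle $\cY\to\cD$. A morphism $f:\Sigma\to\cD$ lifts
to $\cY$ if and only if $f^*\xi=0$ in $H^1(\cO_\Sigma)$, and two lifts
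differ by an element of $H^0(\cO_\Sigma)$. Let $Y$ be the restriction of
$\cY$ to $D$.

\begin{lem}\label{general}
The class $\xi$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] Every complete integral curve in $Y$ is isomorphic to $\bP^1$
and maps birationally onto a component of $D_\red$.
\item[(b)] If $D$ is not integral, two distinct such curves have at most
one common point, and their tangent lines there are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties concern only the bundle over $D_\red$. Coherent sheaves on
$\cD$ have no $H^2$, so $H^1(\cO_\cD)\to H^1(\cO_{D_\red})$ is onto. It is
therefore enough to construct a bundle over $D_\red$.

Let $\nu:\tilde D\to D_\red$ be the normalization. Let $R$ be the union of
the rational components of $\tilde D$, and $S\subset R$ the finite set of
points lying over singular points of $D_\red$. Since
$H^1(\cO_{D_\red})\to H^1(\cO_{\tilde D})$ is onto, there is a bundle whose
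pullback to each component of positive genus is nontrivial. As
$H^1(\cO_R)=0$, the map $\nu|_R$ has a lift $\sigma$ to this bundle.

Choose an affine open set $U\subset D_\red$ containing the singular points,
and a fibre coordinate $z$ over $U$. Put $\psi=z\circ\sigma$. Given a
regular function $u$ on $\nu^{-1}(U)$, we can reglue the part of the bundle
over $U$ to the part over the smooth locus by translation by $u$. This does
not change the isomorphism class of the pullback to $\tilde D$, and it
replaces $\psi$ by $\psi+u$. As $\nu^{-1}(U)$ is affine, the values and
first derivatives of $\psi$ on $S$ can thus be prescribed freely. For a
general choice:
\begin{enumerate}
\item[(i)] the numbers $\psi(a)-\psi(b)$, for ordered pairs $a\ne b$ in
$S$, are nonzero and pairwise distinct;
\item[(ii)] $d\psi$ is nonzero at each point of $S$;
\item[(iii)] if $a\ne b$ in $S$ have the same image and $d\nu$ is nonzero
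at both, then the images of $(d\nu,d\psi)$ at $a$ and at $b$ are distinct
lines in $T_{\nu(a)}X\oplus\bC$.
\end{enumerate}

Let $A\subset Y$ be a complete integral curve. It does not lie in a fibre,
so its normalization $\tilde A$ is finite over a component $R_1$ of
$\tilde D$. The class $\xi$ vanishes on $\tilde A$, and
$H^1(\cO_{R_1})\to H^1(\cO_{\tilde A})$ is injective by the trace map.
Hence $R_1$ is rational. The map $\tilde A\to Y$ differs from the pullback
of $\sigma$ by a constant, so $A=(\sigma+c_1)(R_1)$ with $c_1\in\bC$. By
(i) and (ii), $\sigma+c_1$ embeds $R_1$. This proves (a).

Suppose that $A$ meets a different curve $(\sigma+c_2)(R_2)$, say
$\sigma(a)+c_1=\sigma(b)+c_2$. If $a=b$ the curves would coincide. So $a$
and $b$ are distinct points of $S$ with $\psi(a)-\psi(b)=c_2-c_1$, and by
(i) there is only one such pair. If $D$ is not integral, its components lie
in $|H|$, so $\nu|_R$ is an immersion. Then (iii) gives (b).
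\end{proof}

We fix such a class $\xi$. Every genus zero stable map with image in $D$
lifts to $Y$, uniquely up to adding a constant.

\begin{cor}\label{embed}
A genus zero stable map $f:\Sigma\to X$ with $f_*[\Sigma]=D$ belongs to
$K_D$ if and only if its lifts to $Y$ are closed embeddings.
\end{cor}

\begin{proof}
If $f=\nu\circ h$ is of type 3, its lifts factor through $h$ and are not
embeddings. In types 1 and 2, a lift embeds each component of $\Sigma$, by
Lemma \ref{general}(a). In type 2 the two image curves are distinct, since
otherwise $f$ would be of type 3. By Lemma \ref{general}(b) they meet in a
single node, so the lift is an embedding.
\end{proof}

\section{Calculation of $e(\M_D)$, Part I}

In this section we define a vector field on $\M_B=\Phi^{-1}(B)$ and find
its zeros on $\M_D$. Write $T[\epsilon]=T\times\Spec\bC[\epsilon]/(\epsilon^2)$.

A morphism $T\to\M_B$ gives a family $\cF_T$, which is a sheaf on
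$\cD\times_BT$. Take the constant extension $\cF_T[\epsilon]$, and reglue
its restrictions over the sets $U_i$ by the automorphisms
$1+\epsilon\xi_{ij}$. The result is a flat family over $T[\epsilon]$
extending $\cF_T$. For the universal family we obtain a morphism
$\M_B[\epsilon]\to\M_B$ extending the identity, that is, an algebraic
vector field $v$ on $\M_B$. Regluing does not change the Fitting support,
which is defined locally. Therefore
\begin{equation}\label{vertical}
d\Phi(v)=0.
\end{equation}

Let $Z\subset\M_B$ be the zero scheme of $v$. From now on $T=\Spec\Lambda$,
with $\Lambda$ a local Artin $\bC$-algebra with residue field $\bC$. The
family $\cF_T$ lies in $Z(T)$ exactly when the reglued family is isomorphic
to $\cF_T[\epsilon]$. After composing with an automorphism of $\cF_T$, such
an isomorphism is the identity modulo $\epsilon$. Writing it out over each
$U_i$, we see that $\cF_T\in Z(T)$ if and only if there are endomorphisms
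$\varphi_i$ of $\cF_T|_{U_i}$ with
\begin{equation}\label{higgs}
\varphi_j-\varphi_i=\xi_{ij}.
\end{equation}

Two solutions of \eqref{higgs} differ by a global endomorphism of $\cF_T$,
which is a scalar in $\Lambda$ because stable sheaves are simple. So the
subalgebras $\cO_{X\times T}[\varphi_i]$ glue to a coherent sheaf of
commutative algebras
\[
\cA(\cF_T)\subset\cEnd(\cF_T)
\]
that depends only on $\cF_T$. Put $\Sigma(\cF_T)=\Spec\cA(\cF_T)$. This
scheme is finite over $X\times T$, and $z_i\mapsto\varphi_i$ makes it a
closed subscheme of $\cY\times_BT$. By construction $\cF_T$ is a faithful
module over its structure sheaf.

\begin{prop}\label{points}
Let $\cF\in\M_D$ be a zero of $v$, and put $\Sigma=\Sigma(\cF)$. Then $\cF$
is isomorphic to $\cO_\Sigma$ as an $\cO_\Sigma$-module, and the projection
$f:\Sigma\to X$ is a point of $K_D$.
\end{prop}

\begin{proof}
As $\cF$ is pure and faithful, $\Sigma$ is a complete curve in $Y$. As
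$\cF$ is simple, $H^0(\cO_\Sigma)=\bC$, so $\Sigma$ is connected. Let $A_k$
be the components of $\Sigma_\red$, and $l_k\ge1$ the length of $\cF$ at
the generic point of $A_k$. Lemma \ref{general}(a) gives
$D=\sum l_kf(A_k)$, so $\sum l_k\le2$.

We claim that the nilradical $\cI$ of $\cO_\Sigma$ is zero. If all $l_k$
equal $1$, then $\cI\cF$ has finite support. So $\cI\cF=0$ by purity, and
$\cI=0$ by faithfulness. Otherwise $\Sigma_\red$ is a single curve
$A\cong\bP^1$, which normalizes a curve $C\in|H|$, and $D=2C$. The
differential of a local equation of $2C$ vanishes along $C$, so there is an
exact sequence
\[
0\to f^*\Omega_X|_A\to\Omega_Y|_A\to\cO_A\to0.
\]
Let $\cJ$ be the ideal of $A$ in $Y$. Since $A$ is smooth, $\cJ/\cJ^2$ is
the kernel of $\Omega_Y|_A\to\Omega_A$. Since $A\to X$ is an immersion,
$f^*\Omega_X|_A\to\Omega_A$ is onto, with kernel $\cO(2)$. Thus $\cJ/\cJ^2$
is an extension of $\cO$ by $\cO(2)$, and so equals $\cO(2)\oplus\cO$. If
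$\cI\ne0$, its last nonzero power $\cI^n$ is a quotient of the globally
generated sheaf $\Sym^n(\cJ/\cJ^2)$. Then $\cO_\Sigma$ has a nonzero
nilpotent global section, contradicting $H^0(\cO_\Sigma)=\bC$. The claim
follows.

So $\Sigma$ is reduced and connected, with at most two components, and it
has only one if $D$ is integral. By Lemma \ref{general}, it is $\bP^1$ or
two copies of $\bP^1$ joined at one node. In particular
$H^1(\cO_\Sigma)=0$.

Since $\chi(\cF)=1$, there is a nonzero section $s$ of $\cF$. The subsheaf
$\cO_\Sigma s$ has a nonzero section, and it has no $H^1$, being a quotient
of $\cO_\Sigma$. Hence $\chi(\cO_\Sigma s)\ge1$, and stability gives
$\cO_\Sigma s=\cF$. By faithfulness $\cF\cong\cO_\Sigma$. It follows that
$f_*[\Sigma]=D$, and $f\in K_D$ by Corollary \ref{embed}.
\end{proof}

\section{Calculation of $e(\M_D)$, Part II}

We now match the scheme structures and count the zeros.

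\begin{prop}\label{schemes}
The assignment $f\mapsto f_*\cO_\Sigma$ is a bijection from the points of
$K_D$ to the points of $Z$ lying in $\M_D$. The completed local rings of
$K_D$ and $Z$ at corresponding points are isomorphic.
\end{prop}

\begin{proof}
It suffices to show that, for every local Artin scheme $T$ as above, direct
image is a bijection, natural in $T$, from $K_D(T)$ to the set of
$\cF_T\in Z(T)$ whose closed fibre lies in $\M_D$.

Let $f_T:\Sigma_T\to X\times T$ belong to $K_D(T)$. It is finite, so
$\cF_T=f_{T*}\cO_{\Sigma_T}$ is flat over $T$ and commutes with base
change. Its closed fibre lies in $\M_D$ by Lemma \ref{stable}. The equation
of the Fitting support annihilates $\cF_T$, so $f_T$ factors through
$\cD\times_BT$. As $H^1(\cO_{\Sigma_T})=0$, it lifts to $\cY\times_BT$.
Multiplication by the functions $z_i$ then solves \eqref{higgs}, whence
$\cF_T\in Z(T)$. By Corollary \ref{embed} and Nakayama's lemma the lift is
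a closed embedding, so $z_i$ generates the algebra $f_{T*}\cO_{\Sigma_T}$
over $U_i$. Therefore $\Sigma(\cF_T)=\Sigma_T$, and $\cF_T$ determines
$f_T$.

Conversely, let $\cF_T\in Z(T)$ have closed fibre $\cF\in\M_D$. By
Proposition \ref{points}, $\cF$ is freely generated over $\cA(\cF)$ by a
section $s$, and $H^1(\cF)=0$. So $s$ extends to a section $s_T$ of
$\cF_T$. A solution of \eqref{higgs} for $\cF_T$ restricts to one for
$\cF$, so $\cA(\cF_T)$ maps onto $\cA(\cF)$. By Nakayama's lemma the map
\[
\cA(\cF_T)\to\cF_T,\qquad u\mapsto us_T,
\]
is surjective. It is also injective: by commutativity, an element that
kills the generator $s_T$ is the zero endomorphism. Thus
$\cA(\cF_T)\cong\cF_T$ is flat over $T$, with closed fibre $\cA(\cF)$. So
$\Sigma(\cF_T)\to X\times T$ is a flat deformation of the stable map
$\Sigma(\cF)\to X$. It belongs to $K_D(T)$, and the direct image of its
structure sheaf is $\cF_T$.
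\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Proposition \ref{schemes}, the zeros of $v$ lying in $\M_D$ are isolated
points of $Z$, of total length $\len K_D$. The rest of $Z$ is closed and
misses $\M_D$.

The function $\rho=\|\Phi\|^2$ on $\M_B$ is proper, with zero set $\M_D$.
It is real algebraic, so it has finitely many critical values. Hence for
small $r>0$ the sets $N_r=\{\rho\le r\}$ are compact manifolds with
boundary, and the inclusions among them are homotopy equivalences. They
form a basis of neighbourhoods of $\M_D$, so they have the same cohomology
as $\M_D$. Fix such an $r$, small enough that all zeros of $v$ in $N_r$ lie
in $\M_D$.

Regard $v$ as a real vector field. By \eqref{vertical}, $d\rho(v)=0$.
Choose a Riemannian metric, and a smooth function $\lambda\ge0$ that is
positive on $\partial N_r$ and supported in a thin collar. The field
$v+\lambda\operatorname{grad}\rho$ points outward along $\partial N_r$. It
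has no new zeros, since $d\rho$ is positive on it wherever $\lambda>0$. By
the Poincar\'e--Hopf theorem \cite[\S6]{Mi}, $e(N_r)$ is the sum of the
indices of $v$ at its zeros in $\M_D$. The index of a holomorphic vector
field at an isolated zero is the length of its zero scheme there
\cite[Ch.~5, \S2]{GH}. Therefore
\[
e(\M_D)=e(N_r)=\len K_D.\qedhere
\]
\end{proof}

\end{document}
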